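# Growth Law and Limiting Image of the Shadow of the Scalar Hairy Black Hole with Inverted Higgs Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the hairy black hole (HBH) of Einstein–Klein–Gordon theory with $V(\phi)=-\Lambda\phi^4+\mu\phi^2$. Numerical work at one horizon radius has indicated that its shadow grows with the horizon field $\phi_H$ and that it might mimic a Schwarzschild black hole. We prove that an HBH exists for every horizon radius $r_H$ and every $\phi_H>0$, and we determine its optical appearance at large $\phi_H$. In units $8\pi G=\mu=1$, the shadow radius is
$$b_c=\sqrt3\,r_H\,e^{\phi_H^2/8}\left[1-\frac{2\pi^2}{27\phi_H^2}+o(\phi_H^{-2})\right].$$
Its relative deficit from the Schwarzschild value $3\sqrt3M$ is asymptotic to $1024/(27r_H^6\phi_H^{12})$, although $r_H/M\to0$. The stable circular orbits separate into two bands. The face-on image of a thin disk converges to the Schwarzschild image with the disk cut off at $r=3M$. Finally, $\Lambda-3/8\sim9/(8\sqrt2\,b_c)$. Unless the boson mass is fixed, the shadows of M87* and Sgr A* place no upper bound on $\phi_H$.

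## I. Introduction

A minimally coupled scalar field can escape the no-hair theorems if its potential is negative somewhere. The inverted Higgs potential is one of the simplest examples. Its asymptotically flat HBHs were found numerically by Gubser [1] and studied in detail by Chew and Lim [2]. Their interiors have since been computed up to $\phi_H=4.5$ [3].

Horizon-scale imaging has raised the question of what these objects look like. Lim and Chew [4] applied the thin-disk ray tracing of Ref. [5] to numerical solutions with $r_H=1$. They found that the shadow, the photon sphere and the innermost stable circular orbit (ISCO) expand with $\phi_H$, while the brightness hardly changes. They suggested that a rescaled HBH could mimic a Schwarzschild black hole, and they derived allowed windows for $\Lambda$. The law of growth and the accuracy of the mimicry were left open.

General theorems do not settle these questions. The size inequalities proposed in Ref. [6] and proved under energy conditions in Refs. [7, 8] only place $b_c$ between multiples of $r_H$ and $M$. Moreover, these HBHs violate the weak energy condition. Static scalar hair is known to leave the photon-ring demagnification unchanged [9]. Quadrature methods [10, 11] give the metric for a prescribed profile, but they leave the potential to be reconstructed.

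Here we solve the large-$\phi_H$ problem for the given potential, with full backreaction and for any fixed $r_H$. The solution develops an anti-de Sitter-like core, bounded by a domain wall at $r\simeq3M$. Three earlier ideas are related to this picture. Static vacuum bubbles around black holes were studied in the thin-wall approximation in Ref. [12]. The exponent $\phi_H^2/8$ is the one suggested by the adiabatic approximation for planar black holes [13]. Disconnected bands of stable orbits occur for other scalar potentials [14]. We assume neither approximation, and we do not integrate the field equations numerically.

Section II sets up the equations and proves existence. Section III collects the formulas for light rays and disks. Section IV states and proves the main results, and Sec. V concludes.

## II. Theoretical Setting

### A. Theory and Ansätze

We use the dimensionless variables of Ref. [4], in which $8\pi G=\mu=1$. The action and the metric are
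$$\int d^4x\sqrt{-g}\left[\tfrac12\mathcal R-\tfrac12(\nabla\phi)^2-V\right],\qquad V=\phi^2-\Lambda\phi^4,\quad\Lambda>0,\tag{1}$$
$$ds^2=-Ne^{-2\sigma}dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2m(r)}r .\tag{2}$$
Let $\ell$ be the proper distance from the horizon, and let a dot denote $d/d\ell$. Define
$$a=\sqrt N e^{-\sigma},\quad \omega=ar^2,\quad h=\frac{\dot r}{r},\quad k=\frac{\dot a}{a},\quad K=k+2h=\frac{\dot\omega}{\omega},\quad D=k-h,$$
$$p=-\dot\phi,\quad z=\frac p\phi,\quad s=\frac{\phi^2}4,\quad E=\tfrac12p^2-V,\quad U=r^{-2}-V .$$
The field equations become
$$\dot p=-Kp-V_\phi,\quad \dot k=-Kk-V,\quad \dot h=-Kh+U,\quad h(h+2k)=E+r^{-2}.\tag{3}$$
They imply
$$\dot E=-Kp^2,\quad \dot D=-KD-r^{-2},\quad \dot\sigma=-\frac{p^2}{2h},\quad \dot m=\tfrac12r^3h\left(\tfrac12p^2+V\right),\tag{4}$$
$$K^2=3E+3r^{-2}+D^2,\qquad \dot K=-K^2+2r^{-2}-3V=-\tfrac32p^2-D^2-r^{-2},\tag{5}$$
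$$\dot z=z^2-Kz-2+4\Lambda\phi^2,\qquad \dot s=-2zs .\tag{6}$$
We also use the quantity behind the quadratures of Refs. [10, 11]:
$$y=-\omega D=e^{-\sigma}\left(r-3m-\tfrac12r^3E\right),\quad \dot y=a,\quad \frac{dy}{dr}=e^{-\sigma},\quad y_H=-\tfrac12e^{-\sigma_H}r_H^3U_H .\tag{7}$$

A *horizon solution* with data $r_H,\phi_H>0$ solves
$$\ddot\omega=(2r^{-2}-3V)\,\omega,\qquad \omega p=-\int_0^\ell\omega V_\phi\,d\ell,\qquad \omega h=\int_0^\ell\omega U\,d\ell,\tag{8}$$
with $\omega(0)=0$ and $\dot\omega(0)>0$. The last constant only normalizes $t$. After integration, Eq. (8) is a contraction for $(\omega/\ell,\phi,r)$ at small $\ell$. The solution is therefore unique, regular at the horizon and continuous in the parameters. The constraint in Eq. (3) holds because its residual, multiplied by $\omega^2$, is constant and vanishes at $\ell=0$.

By an HBH we mean a global horizon solution with $\phi>0$ that satisfies $m\to M$ and $\sigma,\phi\to0$ as $r\to\infty$. This is the nodeless family considered in Refs. [2–4].

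### B. The Properties of the HBH

**Lemma 1.** *A horizon solution is an HBH, after normalizing $t$, if and only if $\phi>0$ and $E\ge0$ wherever it exists. Outside the horizon of an HBH,*
$$p,h,k>0,\qquad a<1,\qquad D>-1/r,$$
*and $k>M/r^2$ where $V>0$. At infinity $K\to0$ and $z\to\sqrt2$, and $r-y$ increases to $3M$.*

*Proof.* For an HBH, $K$ decreases and $\omega\to\infty$, so $K>0$. Then $E$ is non-increasing. Its limit is zero because $\phi\to0$, so $E\ge0$.

Conversely, consider an initial interval on which $\phi>0$ and $E\geq0$. By Eqs. (3) and (5), $h$ and $K$ cannot vanish there, so they stay positive. At a zero of $p$, including the horizon, $V\le0$. This gives $V_\phi<0$ and $\dot p>0$, hence $p>0$ for $\ell>0$. Since $K$ and $E$ decrease and $|D|\le K$, no variable blows up while the two inequalities hold.

Suppose that they hold for all $\ell$. Then $\phi$ decreases to a limit $\phi_\infty$, and $p\to0$ because $\dot p$ is bounded. The scalar equation gives $V_\phi(\phi_\infty)=0$, while $E\geq0$ gives $V(\phi_\infty)\le0$. Hence $\phi_\infty=0$. The inequality $\dot K\le-r^{-2}$ forces $r\to\infty$, and Eq. (5) then forces $K\to0$.

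If $z>\sqrt2+K$ anywhere, Eq. (6) makes $z$ blow up at a finite distance. Also, $E\ge0$ means $z^2\ge2-2\Lambda\phi^2$. Thus $z\to\sqrt2$, so $\phi$ and $p$ decay exponentially in $\ell$, whereas $r$ grows subexponentially. The constraint gives $h\ge1/(2Kr^2)$. Hence $\dot m$ and $\dot\sigma$ decay exponentially, and the solution is an HBH.

Since $\sigma>0$, Eq. (7) shows that $r-y$ increases from a positive value to $3M$. Next, $(\omega k)^{\cdot}=-\omega V$ and $\omega k=e^{-\sigma}(m+\frac12r^3E)\to M$. Thus $\omega k$ rises from a positive value while $V<0$ and then falls to $M$. This proves the statements on $k$ and $a$. Finally,
$$(rD)^{\cdot}=-(h+k)rD-1/r$$
equals $2k>0$ wherever $rD=-1$. Since $rD$ starts at $+\infty$, it never reaches $-1$. ∎

At $\Lambda=3/8$ the potential is $2(\partial_\phi W_0)^2-3W_0^2$ with $W_0=\phi^2/\sqrt8$. This is the form required by the positive energy theorem [15], whose connection with hair was proposed in Refs. [1, 16]. We claim no novelty for this threshold, but we need it in the following form.

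**Lemma 2.** *If $\Lambda\le3/8$, no horizon solution carries $\phi$ from $\phi_H$ to $0$, at finite or infinite distance, with $E\ge0$. In particular, every HBH has $\Lambda>3/8$.*

*Proof.* Regard $f=\sqrt{E/3}$ as a function of $\phi$. Since $K\ge3f$, we have $f_\phi=Kp/(6f)\ge p/2$. Hence
$$2f_\phi^2\ge\tfrac12p^2=V+3f^2\ge2(\partial_\phi W_0)^2+3(f^2-W_0^2).$$
Wherever $f<W_0$, this gives $(W_0-f)_\phi\le\frac32\phi\,(W_0-f)$. As $f(0)\ge W_0(0)$, Gronwall's inequality yields $f\ge W_0$. The display then gives $p\ge2\partial_\phi W_0$, which contradicts $p=0$ at the horizon. ∎

**Theorem 1.** *For every $r_H>0$ and $\phi_H>0$ there is a $\Lambda>3/8$ for which the horizon solution is an HBH.*

*Proof.* We apply the undershoot–overshoot method [17] to $\Lambda\in[\Lambda_0,\infty)$, where $\Lambda_0=\max(3/8,\phi_H^{-2})$. On this interval $E_H\ge0$.

Call $\Lambda$ an undershoot if $E$ becomes negative before $\phi$ vanishes. Call it an overshoot if $\phi$ reaches zero at a finite distance with $E\ge0$ up to that point. In the latter case $p>0$ at the zero, by uniqueness, so $E>0$ throughout. The two sets are therefore open and disjoint.

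The value $\Lambda_0$ is an undershoot. If $\Lambda_0=\phi_H^{-2}$, then $E_H=0$ and $E$ decreases at once. If $\Lambda_0=3/8$, the claim follows from Lemmas 1 and 2.

For $\Lambda\to\infty$, use $\sqrt\Lambda\,\ell$ as the distance. The limiting equations have $V=-\phi^4$ and no $r^{-2}$ terms, so $E>0$. Suppose that $\phi$ never vanishes in this limit. As in Lemma 1, the solution is global and $\phi\to0$. The positive function $Q=z/K$ obeys
$$\dot Q=KQ^2+\frac{\phi^2}{K}\left(4-3\phi^2Q\right),\qquad \phi Q=\frac pK\le\sqrt{2/3}.$$
Thus $\dot Q\ge KQ^2$ once $\phi\le1$. Since $\dot K\ge-K^2$, we have $\int^\infty K\,d\ell=\infty$, and $Q$ blows up at a finite distance. This is a contradiction.

Hence all large $\Lambda$ are overshoots. By connectedness some $\Lambda$ belongs to neither set, and Lemma 1 applies to it. ∎

The next bound is the basis of our estimates. Put
$$\alpha=\sqrt{\Lambda/3},\qquad W=\alpha\phi^2=4\alpha s,\qquad j=\frac{8\alpha^2-1}{6\alpha}>0,\qquad\text{so that}\quad \Lambda-\tfrac38=\tfrac94\alpha j .\tag{9}$$

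**Lemma 3.** *Every HBH satisfies $z<4\alpha$.*

*Proof.* Let $\zeta=z-4\alpha$ and $\chi=K/3-W-j$. Equations (5) and (6) give
$$\dot\zeta=(z+4\alpha-K)\zeta-12\alpha\chi,\qquad \dot\chi=-\tfrac12p\phi\,\zeta-\tfrac13(D^2+r^{-2}).$$
Initially $\zeta<0$. At a first zero of $\zeta$ we would have $\chi\le0$ and $\dot\chi<0$. The solution would then enter the region $\zeta>0$, $\chi<0$, which it cannot leave. This contradicts $z\to\sqrt2<4\alpha$. ∎

Now define
$$S=\frac12\int_\ell^\infty p^2d\ell,\qquad J=\frac13\int_\ell^\infty(D^2+r^{-2})\,d\ell .$$
Both are increasing functions of $s$, and $S_s=z$. Equations (4) and (5) give
$$K=3(S+J),\qquad E=3S^2+6P,\qquad P=\int_0^sJz\,ds\le JS .$$
Hence $K^2\ge3E+9J^2$, which means
$$9J^2\le3r^{-2}+D^2 .\tag{10}$$
Let $X=W-S>0$ and $\Pi=P/W$. Subtracting $\frac12z^2\phi^2=V+3S^2+6P$ from $8\alpha^2\phi^2=V+3W^2+6jW$ gives the exact equation
$$(4\alpha+z)X_s=16\alpha^2-z^2=6\alpha\left[\left(1+\frac SW\right)X+2(j-\Pi)\right].\tag{11}$$
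Set $Z=X+2j$. Since $0\le z<4\alpha$ and $0<S<W$, we obtain
$$\tfrac34(Z-2\Pi)\le Z_s=4\alpha-z\le3Z,\qquad Z\le2\Pi+\tfrac83\alpha,\qquad \Pi\le\bar J\le J,\tag{12}$$
where $\bar J=s^{-1}\int_0^sJ\,ds$ is increasing in $s$.

## III. The Ray-Tracing Method

### A. The Characterization of Light Rays

A ray of impact parameter $b$ obeys
$$\frac{d\varphi}{dr}=\pm\frac{b\,e^{-\sigma}}{r^2\sqrt{1-b^2B}},\qquad B=\frac{a^2}{r^2},\qquad \dot B=2DB,\qquad \frac{dB}{dy}=-\frac{2y}{r^4}.\tag{13}$$
There is thus exactly one photon sphere $r_p$, located at $y=0$. The shadow radius is $b_c=B(r_p)^{-1/2}$. Outside the photon sphere, Lemma 1 and Eqs. (5) and (10) give
$$-\frac1r<D<0,\qquad J\le\frac2{3r},\qquad h>\frac K3\ge\frac1{\sqrt3\,r}.\tag{14}$$

Although the weak energy condition fails, every HBH obeys the inequalities of Ref. [6]:
$$\tfrac32r_H<r_p<b_c/\sqrt3<3M .\tag{15}$$
Indeed, $e^{-\sigma}$ is increasing, so $ye^{-\sigma}>e^{-2\sigma_p}(r-r_p)$ for $r\ne r_p$. Inserting this in $0=B(r_H)=\int_{r_H}^\infty2ye^{-\sigma}r^{-4}dr$ gives the first inequality. The other two follow from $b_c^{-2}=\int_0^\infty2y\,r^{-4}dy$ and $y+r_p<r<y+3M$ for $y>0$. So the shadow exceeds the Schwarzschild shadow of equal horizon radius for all $r_H$ and $\phi_H$.

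### B. Models of Accretion Disk

Massive particles have the effective potential $a^2+L^2B$. Circular orbits exist precisely for $r>r_p$, with $L^2=r^2k/|D|$, and they are stable where $L^2$ increases outward. Equations (3) and (4) give $(\ln L^2)^{\cdot}=h\Sigma/q$, where
$$\Sigma=q\left(2-\frac V{hk}\right)-1,\qquad q=r^2h|D|=\frac{hy}{a}=\frac1r\int_{r_p}^re^{\sigma(r)-\sigma(r')}dr'\in(0,1).\tag{16}$$
An orbit is therefore stable if $\Sigma>0$ and unstable if $\Sigma<0$.

As in Refs. [4, 5], the disk is optically and geometrically thin and is seen face-on. A ray traced back from the observer crosses it for the $n$th time at $\varphi=(n-\frac12)\pi$, at a radius $r_n(b)$. The observed intensity is
$$I_{\rm obs}(b)=\sum_n a^4I_{\rm em}\big|_{r=r_n(b)} .\tag{17}$$
Models I, II and III of Ref. [4] start the emission at the ISCO, the photon sphere and the horizon, respectively. To compare black holes of equal mass we take $I_{\rm em}=\mathcal I(r/M)$, where $\mathcal I$ is any bounded function with finitely many discontinuities.

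## IV. Results and Discussions

Throughout this section $r_H>0$ is fixed and $s_H=\phi_H^2/4\to\infty$. The positive constants $c$ and $C$ depend only on $r_H$, and $\sim$ means that the ratio tends to one. All estimates hold for every HBH with the given $r_H$ and $\phi_H$, so uniqueness is not needed.

### A. The Size of the Shadow

**Theorem 2.** *As $\phi_H\to\infty$,*
$$b_c=\sqrt3\,r_He^{\phi_H^2/8}\left[1-\frac{2\pi^2}{27\phi_H^2}+o(\phi_H^{-2})\right],\tag{18}$$
$$1-\frac{b_c}{3\sqrt3M}\sim\frac{1024}{27\,r_H^6\phi_H^{12}},\qquad r_p\sim\frac3{16}r_H^3\phi_H^4,\tag{19}$$
$$\Lambda-\frac38\sim\frac9{8\sqrt2\,b_c}\sim\frac{3\sqrt6}{16\,r_H}e^{-\phi_H^2/8}.\tag{20}$$

*Proof.* **Step 1: bounds that hold for any $\Lambda>3/8$.** Put
$$\tau=\ln(r/r_H),\qquad \Delta=s_H-s,\qquad v=zs/h,\qquad w=1-v .$$
Then
$$s_\tau=-2v,\qquad \sigma_\tau=-\frac{2v^2}{s},\qquad \left(\ln r+\tfrac12s\right)_\tau=w .\tag{21}$$
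Equations (3) and (6) give $(\omega hw)^{\cdot}=\omega[r^{-2}+s(z^2-2)]$. Combining this with Eq. (8) and $\omega=r^3he^{-\sigma}$, we find
$$h^2=\int_0^\tau\mathcal K\,U\,d\tau',\qquad h^2w=\int_0^\tau\mathcal K\left[r^{-2}+s(z^2-2)\right]d\tau',\tag{22}$$
where $\mathcal K=e^{-3(\tau-\tau')+\sigma(\tau)-\sigma(\tau')}$.

For $s\ge1$ we have $U\ge16\alpha^2s^2\geq 2s^2$. Lemma 3 gives $|z^2-2|\le16\alpha^2$. The quotient of the two integrals therefore satisfies
$$|w|\le C_0/s,\qquad C_0=1+1/(2r_H^2).\tag{23}$$
We call the region $s\ge s_0:=2C_0$ the *core*. In it $\frac12\le v\le\frac32$, so
$$\tau\le\Delta\le3\tau,\qquad e^{-6(\tau-\tau')}\le\mathcal K\le e^{-3(\tau-\tau')},\qquad h^2\ge c\,\alpha^2s^2\min(\tau,1).\tag{24}$$
In particular, $e^{-\tau}\le Ce^{-\Delta/3}$ both inside and outside the core.

The constraint gives $2hD\le E_H+r_H^{-2}\le C\alpha^2s_H^2$. Hence $D\le C\alpha s_H$ at $\tau=1$. Moreover $(r^3D)^{\cdot}=-r^3D^2-r<0$, so
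$$-1/r<D\le C\alpha s_He^{-3\tau}\qquad(\tau\ge1).$$
By Eq. (10),
$$J\le C\alpha s_He^{-\Delta/3}\qquad(\Delta\ge3).\tag{25}$$

**Step 2: $z$ approaches $\sqrt2$.** Take a point with $\Delta\ge6$, and put $s_1=s_H-\Delta/2\ge s_H/2$. Averaging Eq. (25) gives $\bar J(s_1)\le C\alpha e^{-\Delta/6}$. By Eq. (12), the function $[Z-2\bar J(s_1)]e^{-3s/4}$ is non-decreasing on $(0,s_1]$. Therefore
$$Z(s)\le2\bar J(s_1)+\tfrac83\alpha\,e^{-3\Delta/8}\le C\alpha\,e^{-\Delta/6}.$$
Write $\delta=e^{-s_H/6}$. Letting $s\to0$ gives
$$\frac j\alpha=\frac43\left(1-\frac3{8\Lambda}\right)=O(\delta).$$
Now use $0<4\alpha-z\le3Z$ for $\Delta\geq6$, and Lemma 3 for $\Delta<6$. We conclude that
$$\Lambda=\tfrac38+O(\delta),\qquad |z-\sqrt2|\le Ce^{-\Delta/6}\quad\text{everywhere}.\tag{26}$$

**Step 3: the core.** In the core, $s(\tau')\le s(\tau)[1+3(\tau-\tau')]$ for $\tau'\le\tau$. Equations (22), (24) and (26) then give $|w|\le Ce^{-\tau/6}/s$ for $\tau\ge1$. We also have $1/s\le(1+3\tau)/s_H$, and Eq. (23) covers $\tau\le1$. Hence
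$$|w|\le Cs_H^{-1}e^{-\tau/7}\quad\text{in the core}.\tag{27}$$

At fixed $\tau$ we have $s/s_H\to1$, $v\to1$, $U/s_H^2\to6$ and $\mathcal K\to e^{-3(\tau-\tau')}$. The first integral in Eq. (22) shows that $h^2/s_H^2$ and $z^2=v^2h^2/s^2$ both tend to $2(1-e^{-3\tau})$. The second gives $h^2w/s_H\to-2\tau e^{-3\tau}$. Thus
$$s_Hw\to-\frac{\tau}{e^{3\tau}-1},\qquad \int_0^\infty\frac{\tau\,d\tau}{e^{3\tau}-1}=\frac{\pi^2}{54}.$$
Let $R$ be the value of $re^{s/2}$ at $s=s_0$. Equations (21) and (27) and dominated convergence give
$$R=r_He^{s_H/2}\left[1-\frac{\pi^2}{54s_H}+o(s_H^{-1})\right].\tag{28}$$
They also give $re^{s/2}=R\,[1+O(s_H^{-1})]$ throughout the core.

By Eq. (7), the photon sphere is determined by
$$\int_{r_H}^{r_p}e^{\sigma_H-\sigma}dr=\tfrac12r_H^3U_H\sim3r_H^3s_H^2 .$$
The integrand is at least one, so $r_p=O(s_H^2)$. The photon sphere thus lies in the core, with $\tau_p=O(\ln s_H)$ and $s_p\sim s_H$. By Eq. (21), the integrand tends to one uniformly. Hence
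$$r_p\sim3r_H^3s_H^2,\tag{29}$$
which is the second law in Eq. (19). Since $\tau_p\to\infty$, we also have $h=zs/v\sim\sqrt2\,s$, uniformly on the part of the core with $r\ge r_p$.

**Step 4: the wall and the exterior.** Call $R^{-2}\le s\le s_0$ the *wall* and $s\le R^{-2}$ the *exterior*. A subscript $e$ marks their common boundary.

In both regions $z=\sqrt2+O(\delta)$ and $r\ge cR$. From $h=S+J-D/3$ and Eq. (14),
$$h=zs+O(\delta s+R^{-1}).\tag{30}$$
The wall has proper thickness $O(\ln R)=O(s_H)$, because $\dot s=-2zs$. Integrating $(\ln r+s/2)^{\cdot}=h-zs$ across it gives
$$re^{s/2}=R\,[1+O(\delta)]\quad\text{on the wall}.\tag{31}$$
The part of the core outside $r_p$ also has proper length $O(s_H)$. Since $\dot y=a<1$, it follows that $y_e=O(s_H)$.

In the exterior $h$ is small, so $rs$ and $r^3s$ decay at least as fast as $e^{-(\ell-\ell_e)}$. By Eq. (14), $-\dot\sigma=2z^2s/h\le Crs$. Hence $\sigma\le CR^{-1}e^{-(\ell-\ell_e)}$. Integrating $(r-y)^{\cdot}=a(e^\sigma-1)$ from infinity, and then Eq. (13), we obtain
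$$\sigma=O(R^{-1}),\qquad y=r-3M+O(R^{-1}),\qquad a^2=\left(1-\frac{2M}r\right)\left[1+O(R^{-2})\right]\tag{32}$$
for $r\ge r_e$. At $r=r_e$ this yields
$$3M=R\,[1+O(\delta)],\qquad 27M^2B_e=1+O(\delta).\tag{33}$$

**Step 5: the shadow.** By Eqs. (13) and (33),
$$\ln\frac{3\sqrt3M}{b_c}=\int_{\ell_p}^{\ell_e}|D|\,d\ell+O(\delta).$$
The wall contributes $O(s_H/R)$, since $|D|<1/r$. In the core, $|D|\,d\ell=q\,du/(r^2h^2)$ with $u=\ln(r/r_p)$. At fixed $u$, we have $q\to1-e^{-u}$ by Eq. (16), and $h_p/h\to1$. Also $q<1$ and $h_p/h\le C(1+u)$. Dominated convergence gives
$$\ln\frac{3\sqrt3M}{b_c}\sim\frac1{r_p^2h_p^2}\int_0^\infty(1-e^{-u})e^{-2u}du=\frac1{6r_p^2h_p^2}\sim\frac1{108\,r_H^6s_H^6}.\tag{34}$$
This is the first law in Eq. (19). Together with Eqs. (28) and (33), it proves Eq. (18). The same integral shows that $b_c^2B\to1$ uniformly on $[r_p,r_e]$.

**Step 6: the coupling.** At $r_e$ we have
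$$S=O(R^{-2}),\qquad E\le3S^2+6JS=O(R^{-3}),\qquad |D|=y/\omega=O(s_H/R^2).$$
Equation (5) then gives $RJ_e\to1/\sqrt3$. At any fixed $s>0$, the definition of $J$ gives $J-J_e=O(s_H/R^2)$. Equation (14) gives $RJ\le Ce^{s/2}$ for all $s\le s_p$. Consequently $R\Pi\to1/\sqrt3$ at each fixed $s>0$.

By Eq. (12), $(Ze^{-3s/4})_s\ge-\frac32Je^{-3s/4}$. Integrate this from $s$ to $s_p$. Since $Z(s_p)\le C$ and $Re^{-3s_p/4}\to0$, we get
$$RZ\le Ce^{3s/4}\qquad(s\le s_p).$$
As $0<Z_s\le3Z$, any sequence of HBHs with $s_H\to\infty$ has a subsequence along which $Rj\to\hat j$ and $RX\to\hat X$ locally uniformly. The limit of Eq. (11) is
$$\hat X_s=\tfrac32\left(\hat X+\hat j-1/\sqrt3\right),\qquad\hat X(0)=0 .$$
Its solution is $\hat X=(\hat j-1/\sqrt3)(e^{3s/2}-1)$. The bound $0\le\hat X\le Ce^{3s/4}$ forces $\hat j=1/\sqrt3$. Hence $j\sim1/(\sqrt3R)\sim1/b_c$, and Eq. (9) gives Eq. (20). ∎

The photon sphere grows only as $\phi_H^4$, while its image grows as $e^{\phi_H^2/8}$. The reason is that $B$ is almost constant between $r_p$ and the wall. Its height is set by the Schwarzschild exterior at $r=3M$.

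### B. The Stable Circular Orbits

Define
$$F(s)=\left(5-\frac2s\right)\int_0^\infty\frac{e^{-u}du}{1+2u/s}.$$
This function is negative for $s<2/5$ and increases from $0$ to $5$ for $s>2/5$. Let $s_*$ be the unique root of $F=1$, and put $r_*=3Me^{-s_*/2}$. Tabulated exponential integrals give $s_*\approx0.775$ and $r_*\approx2.04M$.

**Theorem 3.** *Fix a small $\varepsilon>0$. For all sufficiently large $\phi_H$, circular orbits are stable on*
$$\left[(1+\varepsilon)\tfrac54r_p,\ (1-\varepsilon)r_*\right]\cup\left[(1+\varepsilon)6M,\ \infty\right)$$
*and unstable on*
$$\left(r_p,\ (1-\varepsilon)\tfrac54r_p\right]\cup\left[(1+\varepsilon)r_*,\ (1-\varepsilon)6M\right].$$

*Proof.* Fix a small $\bar s>0$, and first consider $r>r_p$ with $s\ge\bar s$. By Steps 3–5, uniformly in this region,
$$h\sim k\sim\sqrt2\,s,\qquad a\sim r/b_c,\qquad re^{s/2}\sim3M .$$
Hence $2-V/(hk)=5-2/s+o(1)$ and $s(\tau-u)=s(\tau)+2u+o(1)$. Inserting these in $q=(h/a)\int_{\tau_p}^\tau(a/h)\,d\tau'$ gives, uniformly,
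$$\Sigma=\left(5-\frac2s\right)\int_0^{\ln(r/r_p)}\frac{e^{-u}du}{1+2u/s}-1+o(1).$$
For $s\ge s_H/2$ this equals $4-5r_p/r+o(1)$. For $\bar s\le s\le s_H/2$ it equals $F(s)-1+o(1)$.

Next consider $R^{-2}\le s\le\bar s$. Here $V>0$, so $\Sigma<2q-1$. We have $y/a=q/h\le C$ at $s_0$, and $(y/a)^{\cdot}=1-ky/a<1$. With Eq. (30), this gives
$$q\le C(s+R^{-1})(1+|\ln s|).$$
Thus $\Sigma<0$ if $\bar s$ is small and $s_H$ is large.

In the exterior, $q=1-3M/r+O(R^{-1})$ by Eq. (32). Also $q\le C(s_H+\ell-\ell_e)/R$, because $\dot y<1$. Lemma 1 and Eq. (14) give
$$0<\frac V{hk}\le\frac{Cr^3s}M\le Ce^{-(\ell-\ell_e)} .$$
Hence $\Sigma=1-6M/r+O(s_H/R)$ uniformly. These three regions cover all $r>r_p$. ∎

The single ISCO of Ref. [4] is thus replaced by two very different radii. The true ISCO lies deep in the core, at $\frac54r_p\sim\frac{15}{64}r_H^3\phi_H^4$. The outer band of stable orbits ends at $6M\sim2r_He^{\phi_H^2/8}$.

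### C. The Optical Appearance

**Theorem 4.** *For almost every fixed $\hat b=b/M$, the intensity (17) converges as $\phi_H\to\infty$. The limit is the intensity of a Schwarzschild black hole with the same profile $\mathcal I$, set to zero for $r<3M$.*

*Proof.* Let $\xi=M\int_r^\infty e^{-\sigma}r^{-2}dr$. Equation (13) becomes
$$\frac{d^2\xi}{d\varphi^2}=-\frac{My}{r^2},\qquad \xi(0)=0,\qquad \frac{d\xi}{d\varphi}(0)=\frac1{\hat b}.$$
In the exterior, Eq. (32) gives $\xi=M/r+O(R^{-1})$, and the right-hand side equals $-\xi+3\xi^2+O(R^{-1})$. This is the Schwarzschild orbit equation with a vanishing error. By Gronwall's inequality, the ray converges to the Schwarzschild ray on bounded intervals of $\varphi$ as long as $r\ge r_e$. The factor $a^4$ converges by Eq. (32), and $r_e/M\to3$.

If $\hat b>3\sqrt3$, the limiting ray stays outside $3M$ and escapes after a finite angle. If $\hat b<3\sqrt3$, it reaches $3M$ transversally after a finite angle. In that case, since $B\le b_c^{-2}$, the further angle swept between $r_e$ and the horizon is at most
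$$\frac b{\sqrt{b_c^2-b^2}}\int_0^{\ell_e}\frac{d\ell}r .$$
The prefactor stays bounded. By Eq. (24) and Step 4,
$$\int_0^{\ell_e}\frac{d\ell}r\le\frac C{s_H}\int_0^\infty\frac{(1+3\tau)e^{-\tau}}{\sqrt{\min(\tau,1)}}\,d\tau+O(s_H/R)=O(s_H^{-1}).\tag{35}$$

Discard $\hat b=3\sqrt3$ and the countably many $\hat b$ for which a Schwarzschild crossing falls at $3M$, at infinity or at a discontinuity of $\mathcal I$. For any other $\hat b$, no crossing occurs inside $r_e$ once $\phi_H$ is large. The finitely many remaining terms of Eq. (17) converge. ∎

Equation (35) says that captured rays sweep almost no angle once they are inside $3M$. This is consistent with the gap seen in the ray plot at $\phi_H=3$ in Ref. [4].

Theorem 4 decides the mimicry question at large $\phi_H$. If the disk emits only outside $3M$, then the direct image, the lensing ring and the photon ring all converge to the Schwarzschild ones, in position and in brightness. This includes a disk of the type of Model I that ends at the edge $6M$ of the outer band.

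If the disk emits down to the horizon, as in Model III, the mimicry fails. The central dark region is then bounded by the impact parameter $b_1^-$ of the ray that reaches the horizon at $\varphi=\pi/2$. The total angle of a captured ray increases with $b$, so the proof above gives $b_1^-/M\to\hat b_*$, where
$$\int_0^{1/3}\frac{d\xi}{\sqrt{\hat b_*^{-2}-\xi^2+2\xi^3}}=\frac\pi2 .\tag{36}$$
A quadrature by hand gives $\hat b_*\approx3.88$. The scale-free ratio $b_1^-/b_c$ therefore tends to about $0.75$, against $0.548$ for Schwarzschild. No rescaling of the black hole removes this difference.

### D. The Constraint on $\Lambda$

References [2, 4] describe $\Lambda$ as inversely proportional to $\phi_H$. Equation (20) shows instead that it tends to $3/8$, which is $3\pi G\mu$ in physical units.

The table divides the values published in Ref. [4] for $r_H=1$ by the leading terms of our laws.

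| $\phi_H$ | 2 | 2.693 | 3 | 3.263 | 3.541 | 3.652 |
|---|---|---|---|---|---|---|
| $\Lambda$ from Ref. [4] | 1.0012 | 0.6498 | 0.5713 | 0.5231 | 0.4853 | 0.4730 |
| $(\Lambda-\frac38)\big/\big(\frac{3\sqrt6}{16}e^{-\phi_H^2/8}\big)$ | 2.25 | 1.48 | 1.32 | 1.22 | 1.15 | 1.13 |
| $b_c\big/\big(\sqrt3\,e^{\phi_H^2/8}\big)$ | 1.33 | – | 1.18 | – | – | – |

Both ratios move toward one. These data cannot test Eq. (19) or the correction term in Eq. (18). For $r_H=1$, the scale $e^{\phi_H^2/8}$ of the wall overtakes the scale $\frac3{16}\phi_H^4$ of the photon sphere only at $\phi_H\approx7$.

For a source at distance $d_L$, the angular diameter of the shadow is $\theta_d=2b_c/(\sqrt\mu\,d_L)$. In terms of the boson mass $m_s=\sqrt{2\mu}$, Eq. (20) reads
$$\Lambda-\frac38\sim\frac9{4\,m_s\,\theta_d\,d_L},\tag{37}$$
in which $r_H$ no longer appears.

The windows for $\Lambda$ in Ref. [4] were obtained by fixing both $m_s$ and $r_H$. If $m_s$ is free, we may choose it for each HBH so that $M/\sqrt\mu$ equals the gravitational radius of M87* or Sgr A* inferred from stellar dynamics. By Eq. (19), $\theta_d$ then agrees with the Schwarzschild prediction up to a relative error $O(\phi_H^{-12})$. A shadow diameter compatible with Schwarzschild therefore gives no upper bound on $\phi_H$, and no lower bound on $\Lambda$ beyond $\Lambda>3/8$.

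## V. Conclusion

We have shown that the HBH with inverted Higgs potential exists for every $r_H$ and $\phi_H$. Its shadow always lies between the Schwarzschild shadows of equal horizon radius and of equal mass. At large $\phi_H$ the shadow grows as $\sqrt3\,r_He^{\phi_H^2/8}$ and approaches the equal-mass Schwarzschild value with a relative error of order $\phi_H^{-12}$. The coupling tends to $3/8$, and the stable orbits separate into two bands.

In this limit the mimicry suggested in Ref. [4] becomes exact for disks that emit outside $3M$. It fails for disks that reach the horizon, whose central dark region is about 36% larger in radius.

We have not proved that the HBH is unique for given $r_H$ and $\phi_H$, or that $b_c$ is strictly monotonic in $\phi_H$. Our results concern the static classical geometry, and Ref. [2] found these solutions numerically to be radially unstable. The core and wall described here give a background on which their lifetime could be computed analytically.
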